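\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\CSTC}{\mathrm{CSTC}}
\newcommand{\CSSC}{\mathrm{CSSC}}
\newcommand{\TSSC}{\mathrm{TSSC}}

\begin{document}

\title[Character formulas for the cyclic symmetry classes]{Lozenge tilings with strip parameters and character formulas for the five cyclic symmetry classes of plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The five symmetry classes of boxed plane partitions without cyclic symmetry, among them the tilings of Proctor's halved hexagon, are governed by characters of classical groups. We prove that the other five are as well. We attach parameters to the strips of a hexagon and show, by one method for all five cyclic classes, that the tiling generating function is a determinant or Pfaffian of Izergin--Korepin type. At one value of a global parameter it becomes a character formula. Hence all ten product formulas in Stanley's list are instances of Weyl's dimension formula. We also obtain product $q$-analogs for the three cyclic classes with complementation, and an identity in arbitrarily many variables between totally symmetric self-complementary plane partitions and alternating sign matrices.
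\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A \emph{plane partition} in an $a\times b\times c$ box is a set of integer points $(i,j,k)$ with $1\le i\le a$, $1\le j\le b$, $1\le k\le c$ that is closed under decreasing any coordinate. One may transpose two coordinates, permute the three coordinates cyclically, or pass to the complement in the box. These operations give rise to ten symmetry classes, listed by R. Stanley \cite{Sta}, and every class is counted by a product formula. The most symmetric case reads as follows.

\begin{thm}[Andrews \cite{And94}]\label{Andrews}
The number of totally symmetric self-complementary plane partitions in a cube of side $2n$ is $\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}$.
\end{thm}

The same product counts $n\times n$ alternating sign matrices \cite{Zei}.

Plane partitions in a box correspond to lozenge tilings of a hexagon, and a symmetry class corresponds to the tilings of a fundamental region. For the transpose-complementary class this region is a \emph{halved hexagon} with a zigzag side. Its tilings were counted by R. Proctor \cite{Pro88}, and T. Lai \cite{Lai} showed that a product formula survives the removal of an array of triangles from its boundary.

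For five of the ten classes there is a good reason for the product formula. In the unrestricted, symmetric, self-complementary, transpose-complementary and symmetric self-complementary classes, one can put variables on parallel strips of the region so that the generating function is a classical group character or a product of two \cite{Mac,Pro88,Pro90,Sta}. The count then follows from Weyl's dimension formula.

The other five classes are the \emph{cyclic} ones: cyclically symmetric (CS) \cite{And79}, cyclically symmetric transpose-complementary (CSTC) \cite{MRR87}, cyclically symmetric self-complementary (CSSC) \cite{Kup94}, totally symmetric (TS) \cite{Ste95}, and totally symmetric self-complementary (TSSC) \cite{And94}. They were settled one at a time, mostly by difficult determinant evaluations. G. Kuperberg \cite{Kup96} later treated two of them with $\mathfrak{sl}_2$, and M. Ciucu and C. Krattenthaler \cite{CK} derived four from one determinant. A common explanation of the ten formulas has been asked for repeatedly \cite{Kup94,Ciu}, as has an explanation of their link with alternating sign matrices \cite{Kra}. In this paper we find the multivariate formulas for the five cyclic classes.

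Put $[u]=2\sin u$ and $[u\pm v]=[u+v][u-v]$, and fix a parameter $\eta$. The long diagonals cut a regular hexagon of side $m$ into six triangles, which we call \emph{sectors}. Draw a sector with the center of the hexagon at the top. Number its horizontal strips $1,\dots,m$ from the base, the strips parallel to the right side from the left corner, and the strips parallel to the left side from the right corner. A unit triangle is determined by the three strips $(r,j,k)$ that contain it. It points up if $j+k-r=m$, and down if $j+k-r=m+1$.

Give the three families of strips parameters $\alpha_r,\beta_j,\gamma_k$. A down-pointing triangle $(r,j,k)$ forms a lozenge with its upper neighbor $(r+1,j,k)$, its left neighbor $(r,j-1,k)$ or its right neighbor $(r,j,k-1)$. These three lozenges get the weights
\begin{equation}\label{weights}
[\gamma_k-\beta_j],\qquad [\gamma_k-\alpha_r],\qquad [\alpha_r-\beta_j],
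\end{equation}
respectively. The weight of a tiling is the product of the weights of its lozenges.

The up-pointing triangles along the left and right sides are $L_p=(p,p,m)$ and $R_p=(p,m,p)$; note that $L_m=R_m$. For sequences $x,y$ of length $m$ take
\[
\alpha_r=x_r,\qquad \beta_j=-y_j-\eta,\qquad \gamma_k=-y_k+\eta .
\]
For $I,J\subseteq\{1,\dots,m\}$ with $|I|+|J|=m$, let $T_{x,y}(I,J)$ be the total weight of the tilings of the sector with the triangles $L_p$ ($p\in I$) and $R_p$ ($p\in J$) removed. It is $0$ if $m\in I\cap J$.

For $m=2n+1$, the \emph{halved sector} consists of the unit triangles with $j<k$. Like a halved hexagon, it has one zigzag side. Put
\[
\hat x=(x_1,-x_1,\dots,x_n,-x_n,\xi),\qquad \hat y=(y_1,-y_1,\dots,y_n,-y_n,\zeta),
\]
and take $\alpha_r=\hat x_r$, $\beta_j=-\hat y_j-\eta$, $\gamma_k=-\beta_k$. For an $n$-subset $I$ of $\{1,\dots,2n\}$, let $H_{\hat x,\hat y}(I)$ be the total weight of the tilings of the halved sector with the $L_p$ ($p\in I$) removed.

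For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ we define $Z_0=1$ and
\begin{align*}
Z^{\CS}_n&=\sum_{I,J}T_{x,y}(I,J)\,T_{y,x}(I,J)\prod_{p\in I}[\eta+x_p+y_p]\prod_{p\in J}[\eta-x_p-y_p],\\
Z^{\CSTC}_n&=\sum_{I}H_{\hat x,\hat y}(I)\,H_{\hat y,\hat x}(I)\prod_{p\in I}[\eta+\hat x_p+\hat y_p],\\
Z^{\CSSC}_n&=[\eta]^{n/2}\sum_{|I|=n/2}T_{x,-x}(I,I)\qquad(n\text{ even}),\\
Z^{\TS}_n&=\sum_{I,J}T_{x,x}(I,J)\prod_{p\in I}[\tfrac\eta2+x_p]\prod_{p\in J}[\tfrac\eta2-x_p],\\
Z^{\TSSC}_n&=\sum_{I}H_{\hat x,\hat x}(I)\prod_{p\in I}[\tfrac\eta2+\hat x_p].
\end{align*}

These are generating functions of the five classes, and $I,J$ record where lozenges cross the long diagonals. A CS tiling of the hexagon of side $n$ is determined by two adjacent sectors, of which we draw the second in mirror image. A CSSC tiling is invariant under rotation by $60^\circ$, so it is determined by one sector whose two sides are glued. A TS tiling is symmetric in the long diagonals, so it is determined by one sector with free sides.

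The CSTC and TSSC tilings of the hexagon of side $2n+2$ are symmetric in the three axes perpendicular to the sides. The lozenges along these axes are forced, and they force the outermost ring of lozenges. Twelve halved sectors with $m=2n+1$ remain. Two adjacent ones determine a CSTC tiling, and one determines a TSSC tiling.

If $\eta=\pi/3$ and all other parameters vanish, every factor above is $\sqrt3$, except that $[\eta/2]=1$. Then $Z_n$ is the size of the class times $3^{e/2}$, where $e=n^2$, $2n^2+n$, $n^2/2$, $\binom n2$, $n^2$ in the order of the display.

Our first theorem expresses each generating function through its smallest cases. Define $N$ and $D$ by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{class}&N(x,y)&D(x,y)\\\hline
\CS,\ \TS&[\eta\pm(x+y)]&[y-x]\\
\CSSC&[\eta\pm(x-y)]&[y-x]\\
\CSTC,\ \TSSC&[\eta\pm(x+y)][\eta\pm(x-y)]&[y\pm x]
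\end{array}
\]

\begin{thm}\label{main1}
For the classes $\CS$ and $\CSTC$,
\begin{equation}\label{det}
Z_n=\frac{\prod_{i,j}N(x_i,y_j)}{\prod_{i<j}D(x_i,x_j)D(y_i,y_j)}\,\det\left(\frac{Z_1(x_i,y_j)}{N(x_i,y_j)}\right)_{1\le i,j\le n}.
\end{equation}
For the classes $\CSSC$, $\TS$ and $\TSSC$,
\begin{equation}\label{pf}
Z_n=\prod_{i<j}\frac{N(x_i,x_j)}{D(x_i,x_j)}\,\Pf\left(\frac{Z_2(x_i,x_j)D(x_i,x_j)}{N(x_i,x_j)}\right)_{1\le i,j\le n}.
\end{equation}
When $n$ is odd, the skew-symmetric matrix is bordered by a last column with entries $Z_1(x_i)$ and the corresponding last row.
\end{thm}

The smallest cases are explicit:
\begin{align*}
Z_1^{\CS}(x,y)&=[\eta+x+y]+[\eta-x-y],\qquad\qquad Z_2^{\CSSC}=[\eta][2\eta],\\
Z_1^{\CSTC}(x,y)&=[\eta+x+y][2\eta+\zeta-y][2\eta+\xi-x]+[\eta-x-y][\eta+\zeta-x][\eta+\xi-y],\\
Z_1^{\TS}(x)&=2[\tfrac\eta2]\cos x,\qquad\qquad Z_1^{\TSSC}=[\eta][\tfrac{3\eta}2+\xi],\\
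Z_2^{\TS}(x,y)&=[2\eta][\tfrac\eta2\pm x]+2[\tfrac\eta2]\cos y\,\bigl([\tfrac\eta2+x][\eta+x+y]+[\tfrac\eta2-x][\eta-x-y]\bigr),\\
Z_2^{\TSSC}(x,y)&=[\eta][2\eta](XY+2-\rho+\rho\lambda)-[\eta]^2(\rho+\lambda)(X+Y).
\end{align*}
Here $X=2\cos2x$, $Y=2\cos 2y$, $\rho=2\cos2\eta$ and $\lambda=2\cos(3\eta+2\xi)$. The last formula is checked in Section \ref{Recurrence}, and the others are read off from the definitions.

Our second theorem concerns $\eta=\pi/3$. Write $z_j=e^{2\ii\theta_j}$ and $|\theta|=\sum_j\theta_j$, and normalize two Schur functions by
\begin{align*}
A_n(\theta_1,\dots,\theta_{2n})&=e^{-\ii(n-1)|\theta|}\,s_{(n-1,n-1,\dots,1,1,0,0)}(z_1,\dots,z_{2n}),\\
A'_n(\theta_1,\dots,\theta_{2n})&=e^{-\ii n|\theta|}\,s_{(n,n-1,n-1,\dots,1,1,0)}(z_1,\dots,z_{2n}).
\end{align*}
In the bialternant formula, the exponents $l_1<\dots<l_{2n}$ are the integers $0\le l<3n$ with $l\not\equiv2\pmod 3$ for $A_n$, and with $l\not\equiv1\pmod 3$ for $A_n'$. Let $\mu_1<\dots<\mu_n$ be the integers $0<\mu<3n$ with $3\nmid\mu$ and $\mu\equiv n-1\pmod2$, and put
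\[
B_n(\theta_1,\dots,\theta_n)=\frac{\det(\sin\mu_a\theta_b)}{\det(\sin(2a-1)\theta_b)}.
\]
This is an irreducible character of $\mathfrak{so}_{2n+1}$. For odd $n$, the quotient $C_n=B_n/\prod_b2\cos\theta_b$ is an irreducible character of $\mathfrak{sp}_{2n}$.

\begin{thm}\label{main2}
Let $\eta=\pi/3$ and $\zeta=\xi$. Then
\begin{gather*}
Z_n^{\CS}=3^{n/2}A'_n(x,-y),\qquad Z_n^{\CSTC}=3^{n/2}C_{2n+1}(x,y,\xi),\qquad Z_n^{\CSSC}=3^{n/2}A_{n/2}(x)^2,\\
Z_n^{\TS}=3^{\lfloor n/2\rfloor/2}B_n(x),\qquad Z_n^{\TSSC}=3^{n/2}\,\frac{A_{n+1}(x,-x,\xi,0)}{\prod_{i=1}^n(1+2\cos 2x_i)}.
\end{gather*}
\end{thm}

With all variables equal to $0$, the five enumerations follow from Weyl's dimension formula. For example, $B_1,\dots,B_4$ have dimensions $2,5,48,594$, which give the numbers $2,5,16,66$ of totally symmetric plane partitions.

Volume gives no useful $q$-enumeration for the classes with complementation (see \cite{Eis}), but Theorem \ref{main2} does. Let $\{m\}=\sin m\theta/\sin\theta$ be the symmetric $q$-integer, $q=e^{2\ii\theta}$, and let $\{m\}!=\{1\}\cdots\{m\}$.

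\begin{cor}\label{coro1}
Let $\eta=\pi/3$ and $\zeta=\xi$. Each of the five generating functions is a product of $q$-integers and their inverses, times a power of $\sqrt3$, under the following specializations: $(x,-y)=(\theta,2\theta,\dots,2n\theta)$ for $\CS$; $(x,y,\xi)=(\theta,3\theta,\dots,(4n+1)\theta)$ for $\CSTC$; $x_j=j\theta$ for $\CSSC$; $x_j=(2j-1)\theta$ for $\TS$; and $x_j=j\theta$, $\xi=(n+1)\theta$ for $\TSSC$. In the last case,
\[
Z_n^{\TSSC}=3^{n/2}\prod_{d=1}^{n}\left(\frac{\{3d\}}{\{d\}}\right)^{n-d}\ \prod_{j=0}^{n}\frac{\{3j+1\}!}{\{n+1+j\}!}.
\]
\end{cor}

The limit $\theta\to0$ of this formula is Theorem \ref{Andrews}.

Next, let $W_n(u_1,\dots,u_n,v_1,\dots,v_n)$ be the generating function of $n\times n$ alternating sign matrices given by the six-vertex model with domain wall boundary and vertex weights $[\frac\pi3+u_i-v_j]$, $[\frac\pi3-u_i+v_j]$, $\sqrt3$. Yu. Stroganov \cite{Str} and S. Okada \cite{Oka} proved that $W_n=3^{n/2}A_n$. Theorem \ref{main2} therefore gives the following.

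\begin{cor}\label{coro2}
For $\eta=\pi/3$,
\[
W_{n+1}(x,-x,\xi,0)=\sqrt3\,\prod_{i=1}^n(1+2\cos2x_i)\cdot Z_n^{\TSSC},\qquad W_n(x_1,\dots,x_{2n})^2=Z^{\CSSC}_{2n}.
\]
\end{cor}

The first identity extends the equinumerosity of the two families to $n+1$ free parameters, with local weights on both sides.

\begin{rmk}
For three classes, Theorem \ref{main1} recovers expressions from Kuperberg's work on symmetry classes of alternating sign matrices \cite{Kup02}, for arbitrary $\eta$. Up to normalization and a change of variables, CS gives his half-turn determinant, CSTC his determinant for two U-turn sides, and CSSC the first of his two quarter-turn Pfaffians. We do not use these identifications.
\end{rmk}

The closest earlier work is that of P. Zinn-Justin \cite{ZJ}. He introduced weights equivalent to \eqref{weights} for the whole hexagon and for one region with glued sides, proved symmetry in the parameters, and derived recurrences from forced rows. For real parameters and $\eta=\pi/3$ these are also R. Kenyon's critical weights \cite{Ken}. The plan of proving symmetry, a degree bound and a recurrence is due to V. Korepin and A. Izergin \cite{Kor,Ize}. What we add is the treatment of the quotients by the symmetry groups, in particular weights on zigzag and free sides that preserve the symmetry in the parameters. Other refined relations between plane partitions and alternating sign matrices appear in \cite{BDZ,FZ}, with finitely many statistics, and in \cite{FS}, with $n+3$ statistics of a different kind.

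The paper is organized as follows. Section \ref{Background} fixes some linear algebra. Section \ref{Sector} evaluates the dented sectors and halved sectors. Section \ref{Proofmain} proves the main theorems by induction, leaving the algebraic verifications to Section \ref{Recurrence}. Section \ref{Conclusion} contains some remarks.

\section{Preliminaries}\label{Background}

A \emph{form of degree $d$} in $t$ is a function given by a homogeneous polynomial of degree $d$ in $\cos t$ and $\sin t$. It is determined by its values at $d+1$ points that are distinct modulo $\pi$. An even form of degree $2d$ is a polynomial of degree at most $d$ in $\cos2t$. An odd form of degree $2d$ is $[2t]$ times a polynomial of degree less than $d$ in $\cos 2t$.

For forms $f_1,\dots,f_m$ of degree $m-1$, and forms $g_1,\dots,g_n$ of degree $2n$, put
\begin{equation}\label{bracket}
\langle f_1,\dots,f_m\rangle=\frac{\det(f_a(t_b))}{\prod_{a<b}[t_b-t_a]},\qquad
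\langle g_1,\dots,g_n\rangle^-=\frac{\det\bigl(g_a(t_b)-g_a(-t_b)\bigr)}{\prod_b[2t_b]\prod_{a<b}[t_b\pm t_a]}.
\end{equation}
By the Vandermonde determinant, neither expression depends on the points $t_b$. Both are alternating and multilinear. We regard them as linear functions on the exterior algebra of the relevant space of forms, vanishing in all other degrees.

The formula $[u][v]=2\cos(u-v)-2\cos(u+v)$ gives
\begin{align}
[\gamma-\beta][t-\alpha]&=[\gamma-\alpha][t-\beta]+[\alpha-\beta][t-\gamma],\label{three}\\
[\eta+x+y][s+t+\eta]&=[s+y+\eta][t+x+\eta]-[s-x][t-y].\label{tele}
\end{align}
Also, for any form $g$,
\begin{equation}\label{wedge}
(g[t-\beta])\wedge(g[t-\gamma])=2[\gamma-\beta]\,(g\cos t)\wedge(g\sin t).
\end{equation}

We use the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV}. Suppose that in a weighted acyclic graph every vertex-disjoint family of paths from $b_1,\dots,b_n$ to $u_1,\dots,u_n$ joins $b_i$ to $u_i$ for all $i$. Then the total weight of these families is $\det(P_{ij})$, where $P_{ij}$ is the total weight of the paths from $b_i$ to $u_j$.

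\section{Dented sectors and halved sectors}\label{Sector}

For $1\le p\le m$ define forms of degree $m-1$ by
\[
v_p(t)=\prod_{r<p}[t-\alpha_r]\prod_{r>p}[t-\beta_r],\qquad v'_p(t)=\prod_{r<p}[t-\alpha_r]\prod_{r>p}[t-\gamma_r].
\]

\begin{lem}\label{dent}
Let $I=\{i_1<\dots<i_a\}$ and $J=\{j_1<\dots<j_b\}$. In the sector and the halved sector, respectively,
\[
T(I,J)=\langle v_{i_1},\dots,v_{i_a},v'_{j_b},\dots,v'_{j_1}\rangle,\qquad H(I)=\langle v_{i_1},\dots,v_{i_n}\rangle^-.
\]
\end{lem}

\begin{proof}
If $m\in I\cap J$, both sides of the first formula vanish, so we exclude this case. Attach to the up-pointing triangle $(r,j,k)$ the form
\[
e(r,j,k)=\prod_{a<r}[t-\alpha_a]\prod_{b>j}[t-\beta_b]\prod_{c>k}[t-\gamma_c].
\]
Then $e(L_p)=v_p$ and $e(R_p)=v_p'$. By \eqref{three}, for each down-pointing triangle $(r,j,k)$,
\begin{equation}\label{step}
e(r+1,j,k)=\frac{[\gamma_k-\alpha_r]}{[\gamma_k-\beta_j]}\,e(r,j-1,k)+\frac{[\alpha_r-\beta_j]}{[\gamma_k-\beta_j]}\,e(r,j,k-1).
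\end{equation}
Draw edges from $(r,j-1,k)$ and $(r,j,k-1)$ to $(r+1,j,k)$, weighted by these two coefficients. Iterating \eqref{step} gives $e(u)=\sum_bP(b,u)e(b)$. Here $b$ runs over the up-pointing triangles of the bottom row, and $P(b,u)$ is the total weight of the paths from $b$ to $u$.

Given a tiling, start at such a $b$. If the current triangle is removed, stop. Otherwise it forms a lozenge with a down-pointing triangle of its own row, and we move to the triangle above the latter. This is the usual bijection between tilings and disjoint families of paths ending at the removed triangles. Each down-pointing triangle not used by a path is paired with its upper neighbor. So the weight of the tiling is the weight of the family times $\Pi=\prod[\gamma_k-\beta_j]$, the product over all down-pointing triangles. By planarity, the sources from left to right are joined to the removed triangles in the order stated in the lemma. Hence
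\[
\langle v_{i_1},\dots,v'_{j_1}\rangle=\frac{T(I,J)}{\Pi}\,\langle e_1,\dots,e_m\rangle,\qquad e_p=e(1,p,m+1-p).
\]
Evaluate the last bracket at $t_p=\gamma_{m+1-p}$. We have $e_{p'}(t_p)=0$ for $p'>p$. With $k=m+1-p$, the diagonal entry is
\begin{equation}\label{diag}
e_p(t_p)=\prod_{j>p}[\gamma_k-\beta_j]\prod_{p'<p}[t_p-t_{p'}].
\end{equation}
The down-pointing triangles correspond to the pairs $(j,k)$ with $j+k\ge m+2$. So the bracket is $\Pi$, which proves the first formula.

In the halved sector, an up-pointing triangle with $j=k$ has odd $r$. Its form is even, because $\alpha_{2i}=-\alpha_{2i-1}$ and $\gamma=-\beta$. Therefore the forms $e(t)-e(-t)$ satisfy \eqref{step} with the triangles on the axis omitted, and the same argument applies. It remains to evaluate $\langle e_1,\dots,e_n\rangle^-$, and we use the same points $t_p$. Since $-t_p=\beta_{m+1-p}$ is a zero of $e_1,\dots,e_n$, the matrix is triangular with diagonal \eqref{diag}. The factor with $j=k$ is $[2t_p]$, and those with $j>k$ are the $[t_p+t_{p'}]$, $p'<p$. After division by the denominator in \eqref{bracket}, exactly the factors with $j<k$ remain. Their product is the product $\Pi$ for the halved sector.
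\end{proof}

\section{Proof of the main theorems}\label{Proofmain}

We first write the five generating functions in terms of brackets. In the classes CS and CSTC let $\bar v_p,\bar v'_p$ be the forms of the second sector, obtained by exchanging $x$ with $y$ (or $\hat x$ with $\hat y$). Put
\[
K(s,t)=\sum_{p=1}^m[\eta+x_p+y_p]\,v_p(s)\bar v_p(t),\qquad K'(s,t)=\sum_{p=1}^m[\eta-x_p-y_p]\,v'_p(s)\bar v'_p(t),
\]
with hats in the class CSTC. By Lemma \ref{dent} and the Cauchy--Binet formula, $Z_n^{\CS}$ is $\det((K+K')(s_a,t_b))$ divided by the denominators of \eqref{bracket} in $s$ and in $t$. In the same way, $Z_n^{\CSTC}$ is obtained from the kernel $\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'K(\epsilon s,\epsilon't)$. The term $p=2n+1$ drops out of this kernel, since $v_{2n+1}$ is even.

For the other classes, Lemma \ref{dent} gives the following, with products taken in the exterior algebra:
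\begin{align}
Z_n^{\CSSC}&=\Bigl\langle\exp\Bigl([\eta]\sum_p v_p\wedge v'_p\Bigr)\Bigr\rangle,\label{cssc}\\
Z_n^{\TS}&=\bigl\langle(1+w_1v_1)\cdots(1+w_nv_n)(1+w'_nv'_n)\cdots(1+w'_1v'_1)\bigr\rangle,\label{ts}\\
Z_n^{\TSSC}&=\bigl\langle(1+w_1v_1)\cdots(1+w_{2n}v_{2n})\bigr\rangle^-.\label{tssc}
\end{align}
Here $w_p=[\frac\eta2+\alpha_p]$ and $w'_p=[\frac\eta2-\alpha_p]$.

\begin{lem}[Symmetry]\label{sym}
Each $Z_n$ is symmetric in $x_1,\dots,x_n$, and separately in $y_1,\dots,y_n$ where these occur. In the classes $\CSTC$ and $\TSSC$ it is even in each of these variables. In the classes $\CS$ and $\TS$ it is unchanged when all of them are negated.
\end{lem}

\begin{proof}
The last statement follows by reflecting the sectors in their vertical axes.

By \eqref{tele}, the sum defining $K$ telescopes:
\[
[s+t+\eta]\,K(s,t)=\prod_r[s+y_r+\eta][t+x_r+\eta]-\prod_r[s-x_r][t-y_r].
\]
The right side is symmetric in $x$ and in $y$ separately. Replacing $\eta$ by $-\eta$ gives the same for $K'$. This settles CS. It also settles CSTC, since permuting the $x_i$ or changing their signs only permutes the entries of $\hat x$.

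For $y=-x$ we have $\bar v_p(-t)=(-1)^{n-1}v'_p(t)$. So $[\eta]\sum_pv_p(s)v_p'(t)=(-1)^{n-1}K(s,-t)$ is symmetric in $x$, and CSSC follows from \eqref{cssc}.

In the classes TS and TSSC we have $\beta_r=-\alpha_r-\eta$. Regard the $\alpha_r$ as independent, and put $a=\alpha_p$, $b=\alpha_{p+1}$. Then $v_p=g[t+b+\eta]$ and $v_{p+1}=g[t-a]$, where $g$ does not involve $a$ or $b$. Apply \eqref{three} and \eqref{wedge} with $(\alpha,\beta,\gamma)=(-\frac\eta2,-b-\eta,a)$. We get
\begin{equation}\label{free}
(1+w_pv_p)(1+w_{p+1}v_{p+1})=1+[\eta+a+b]\Bigl(g[t+\tfrac\eta2]+2w_pw_{p+1}\,(g\cos t)\wedge(g\sin t)\Bigr).
\end{equation}
This is symmetric in $a$ and $b$, and so is every other $v_r$. The same calculation applies to the right side of the sector, with $-\eta$ in place of $\eta$. Hence \eqref{ts} is symmetric in $\alpha_1,\dots,\alpha_n$, and the expression \eqref{tssc} is symmetric in $\alpha_1,\dots,\alpha_{2n}$.
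\end{proof}

\begin{lem}[Degree]\label{deg}
For $n\ge1$, $Z_n$ is a form in $x_1$ of degree $n$, $2n$, $n-2$, $n$, $2n-2$ in the classes $\CS$, $\CSTC$, $\CSSC$, $\TS$, $\TSSC$, respectively.
\end{lem}

\begin{proof}
Each summand of $K$ and $K'$ has degree $1$ in $x_1$ in the class CS, and each summand of $K$ has degree $2$ in the class CSTC. In the class TS, each $w_pv_p$ and each $w_p'v_p'$ has degree $1$. This proves three cases.

In the class CSSC, $v_1$ and $v_1'$ do not involve $x_1$. The other forms have degree $1$ in $x_1$ and vanish at $t=x_1$. A nonzero bracket must therefore contain $v_1\wedge v'_1$, and it has degree $n-2$.

In the class TSSC, use \eqref{free} with $p=1$, where $[\eta+a+b]=[\eta]$. The vector on its right side has degree $0$ in $x_1$, and the bivector has degree $2$. Each $v_p$ with $p>2$ has degree $2$ in $x_1$ and vanishes at $t=\pm x_1$, so any $n$ of these have bracket zero. Every remaining term has degree $2n-2$.
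\end{proof}

In the next lemma, $Z_{n-1}$ omits $x_1$ and $y_1$, and $Z_{n-2}$ omits $x_1$ and $x_2$.

\begin{lem}[Recurrences]\label{rec}
If $x_1+y_1=-\eta$, then
\begin{align}
Z_n^{\CS}&=[2\eta]\prod_{j>1}[\eta-x_1-y_j][\eta-y_1-x_j]\cdot Z^{\CS}_{n-1},\label{r1}\\
Z_n^{\CSTC}&=[2\eta][\eta-x_1+\zeta][\eta-y_1+\xi]\prod_{j>1}[\eta-x_1\pm y_j][\eta-y_1\pm x_j]\cdot Z^{\CSTC}_{n-1}.\label{r2}
\end{align}
If $x_2=x_1+\eta$, then
\begin{equation}
Z_n^{\CSSC}=[\eta][2\eta]\prod_{j>2}[\eta-x_1+x_j][\eta+x_2-x_j]\cdot Z^{\CSSC}_{n-2}.\label{r3}
\end{equation}
If $x_1+x_2=-\eta$, then
\begin{align}
Z_n^{\TS}&=[2\eta]\prod_{i=1}^2\Bigl([\tfrac\eta2-x_i]\prod_{j>2}[\eta-x_i-x_j]\Bigr)\cdot Z^{\TS}_{n-2},\label{r4}\\
Z_n^{\TSSC}&=[\eta][2\eta]\prod_{i=1}^2\Bigl([\tfrac\eta2-x_i][\eta-x_i+\xi]\prod_{j>2}[\eta-x_i\pm x_j]\Bigr)\cdot Z^{\TSSC}_{n-2}.\label{r5}
\end{align}
\end{lem}

\begin{proof}
Suppose that $L_1$ is not removed from a sector. Then it is paired with the triangle on its right, the whole bottom row is forced, and $R_1$ must be removed. The forced lozenges have weight $\prod_{k>1}[\gamma_k-\alpha_1]$. What remains is the sector formed by the strips $2,\dots,m$.

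\emph{Class} CS. Terms with $1\in I$ have weight zero. So the bottom rows of both sectors are forced, and $1\in J$ contributes $[\eta-x_1-y_1]=[2\eta]$. This is \eqref{r1}.

\emph{Class} CSTC. Again $1\notin I$. The bottom row of the first halved sector is forced, with weight $\prod_{k=n+2}^{2n+1}[\gamma_k-\alpha_1]$. In the second row, the rightmost triangle points up and must be paired with its left neighbor. This forces the row, with weight $\prod_{j=3}^{n+1}[\alpha_2-\beta_j]$, and $L_2$ must be removed. The two rows together have weight $\prod_{j=3}^{2n+1}[\eta-x_1+\hat y_j]$. The second halved sector behaves in the same way, and $2\in I$ contributes $[2\eta]$. This is \eqref{r2}.

\emph{Class} CSSC. The bottom row has one more up-pointing than down-pointing triangle, so $1\in I$ and both corners are removed. Since $\alpha_1=\beta_2$, pairing the triangle $(1,2,n)$ with its right neighbor has weight zero. It is therefore paired with $L_2$, with weight $[\gamma_n-\beta_2]=[\gamma_n-\alpha_1]$. The rest of the bottom row is then forced, and the row has total weight $\prod_{k>1}[\gamma_k-\alpha_1]$. As $L_2$ is covered, $2\notin I$, so $R_2$ is not removed. This forces the rest of the second row, with weight $\prod_{j>2}[\alpha_2-\beta_j]$. With the factor $[\eta]$ for $1\in I$ we obtain \eqref{r3}.

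\emph{Class} TS. By \eqref{free}, the first two factors in \eqref{ts} multiply to $1$. So we may sum only over the $I$ that contain neither $1$ nor $2$. Then the two bottom rows are forced and $1,2\in J$. This is \eqref{r4}.

\emph{Class} TSSC. Write $a=x_1$ and $b=x_2$. By the proof of Lemma \ref{sym}, we may reorder the parameters in \eqref{tssc} so that $(\alpha_1,\dots,\alpha_4)=(a,b,-a,-b)$. By \eqref{free}, the first two factors multiply to $1$. For $p>4$, the form $v_p$ is $[t\pm a][t\pm b]$ times the corresponding form for $Z_{n-2}$. These forms vanish at $\pm a$ and $\pm b$, so a nonzero bracket must contain both
\[
v_3=[t-a][t-b]\,G(t)\,[t-b+\eta]\quad\text{and}\quad v_4=[t-a][t-b]\,G(t)\,[t+a],
\]
where $G(t)=[t+\xi+\eta]\prod_{j>2}[t+\eta\pm x_j]$. Take $t_1=-a$ and $t_2=-b$ in \eqref{bracket}. The matrix is block triangular, and $v_3,v_4$ vanish at $-t_1,-t_2$. In the larger block, the factors $[t_j\pm a][t_j\pm b]$ cancel against the denominator. Thus
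\[
Z_n^{\TSSC}=w_3w_4\,\frac{v_3(t_1)v_4(t_2)-v_3(t_2)v_4(t_1)}{[2t_1][2t_2][t_2\pm t_1]}\,Z_{n-2}^{\TSSC}.
\]
The numerator equals $[2t_1][2t_2][t_1+t_2]^2G(t_1)G(t_2)\cdot[t_2-t_1][\eta-a-b]$. Since $t_1+t_2=\eta$, this gives \eqref{r5}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By continuity we may assume $[2\eta]\ne0$. We claim that in each class $Z_n$ is determined by Lemmas \ref{sym}, \ref{deg} and \ref{rec}, together with the initial values $Z_0$, $Z_1^{\TS}$, $Z_2^{\TS}$ and $Z_1^{\TSSC}$.

We induct on $n$, with all variables other than $x_1$ generic. The symmetries and the recurrence give the value of $Z_n$ at the following points, and the degree bound gives the number of values needed.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c}
\text{class}&\text{values of }x_1&\text{known}&\text{needed}\\\hline
\CS&\eta-y_j,\ -\eta-y_j&2n&n+1\\
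\CSTC&-\eta+y_j,\ -\eta-y_j&2n&n+1\\
\CSSC&x_j-\eta\quad(j>1)&n-1&n-1\\
\TS&\eta-x_j,\ -\eta-x_j\quad(j>1)&2n-2&n+1\\
\TSSC&-\eta+x_j,\ -\eta-x_j\quad(j>1)&2n-2&n
\end{array}
\]
In the classes CSTC and TSSC we interpolate in $\cos2x_1$. Outside the initial cases enough values are known, which proves the claim.

It remains to show that the right sides in the two theorems have the same symmetries, degrees, recurrences and initial values. This is done in Section \ref{Recurrence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro1}]
The functions $A_n$ and $A'_n$ are unchanged by a common shift of their variables. On an arithmetic progression of step $\theta$, both of their determinants are Vandermonde determinants, and the value is $\prod_{a<b}\{l_b-l_a\}/\{b-a\}$. In the same way, using \eqref{weyl} below,
\[
B_n(\theta,3\theta,\dots,(2n-1)\theta)=\prod_a\frac{\{\mu_a\}}{\{2a-1\}}\prod_{a<b}\frac{\{\mu_b-\mu_a\}\{\mu_b+\mu_a\}}{\{2b-2a\}\{2a+2b-2\}}.
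\]
Since $2\cos d\theta=\{2d\}/\{d\}$ and $1+2\cos2d\theta=\{3d\}/\{d\}$, the first assertion follows from Theorem \ref{main2}.

For $A_{n+1}$ the numerator is $\prod_{d=1}^n\bigl(\{3d-1\}\{3d\}^2\{3d+1\}\bigr)^{n+1-d}$ and the denominator is $\prod_{j=0}^{2n+1}\{j\}!$. Hence
\[
A_{n+1}=\prod_{d=1}^n\left(\frac{\{3d\}}{\{d\}}\right)^{n+1-d}\prod_{j=0}^n\frac{\{3j+1\}!}{\{n+1+j\}!},
\]
which gives the displayed formula.
\end{proof}

\section{Verifying that the formulas satisfy the recurrences}\label{Recurrence}

\subsection*{The determinants and Pfaffians}
The initial values hold by construction. The symmetries follow from those of $Z_1$, $Z_2$, $N$ and $D$; for the negation in the class TS, note that $\binom n2\equiv\lfloor n/2\rfloor\pmod 2$.

Multiplying the determinant or Pfaffian by the product of the $N$'s clears all denominators. The result is a form in each variable. It is alternating in the $x_i$, and in the $y_i$, and it is even in each of them in the classes CSTC and TSSC. Hence it is divisible by the product of the $D$'s. By Lemma \ref{deg} for $Z_1$ and $Z_2$, its degree in $x_1$ is $2n-1$, $4n-2$, $2n-3$, $2n-1$, $4n-4$ in the classes CS, CSTC, CSSC, TS, TSSC. The $D$'s have total degree $n-1$, $2n-2$, $n-1$, $n-1$, $2n-2$. The differences are the degrees in Lemma \ref{deg}.

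When $N(x_1,y_1)=0$, only the terms of \eqref{det} containing the $(1,1)$ entry survive. When $N(x_1,x_2)=0$, only the terms of \eqref{pf} containing the $(1,2)$ entry survive. So the right sides reduce to the formulas of the next smaller size, multiplied respectively by
\[
Z_1(x_1,y_1)\prod_{j>1}\frac{N(x_1,y_j)N(y_1,x_j)}{D(y_1,y_j)D(x_1,x_j)}\quad\text{and}\quad
Z_2(x_1,x_2)\prod_{j>2}\frac{N(x_1,x_j)N(x_2,x_j)}{D(x_2,x_j)D(x_1,x_j)}.
\]
The factors $Z_1$ and $Z_2$ are given by the smallest case of Lemma \ref{rec}. If $a+b=-\eta$, then
\[
\frac{N(a,w)}{D(b,w)}=[\eta-a-w]\quad(\CS,\TS),\qquad \frac{N(a,w)}{D(b,w)}=-[\eta-a\pm w]\quad(\CSTC,\TSSC).
\]
The signs cancel in pairs, and we obtain \eqref{r1}, \eqref{r2}, \eqref{r4} and \eqref{r5}. In the class CSSC with $x_2=x_1+\eta$, the $j$th factor is $-[\eta-x_1+x_j][\eta+x_2-x_j]$. There is an even number of these, so we obtain \eqref{r3}. This completes the proof of Theorem \ref{main1}.

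The expression for $Z_2^{\TSSC}$ in Section \ref{Intro} is symmetric and has degree one in $X$. Put $x=-\frac\eta2+w$, $y=-\frac\eta2-w$ and $U=2\cos2w$. Then $X+Y=2U\cos\eta$ and $XY=U^2-2+\rho$, so the expression equals $[\eta][2\eta](U-\rho)(U-\lambda)$. This is the value in \eqref{r5}, so the expression is $Z_2^{\TSSC}$.

\subsection*{The characters}
Now let $\eta=\pi/3$. The following reductions are known in substance (compare \cite{Str,Oka}). We prove them in order to fix the normalization.

\begin{lem}\label{wheel}
Let $\theta_1=\varphi+\frac\pi3$ and $\theta_2=\varphi+\frac{2\pi}3$, and put $\kappa(w)=[\varphi\pm w]=2\cos2w-2\cos2\varphi$. Then
\[
\frac{A_n}{A_{n-1}}=\frac{A'_n}{A'_{n-1}}=\prod_{r>2}[\theta_r-\varphi],\qquad \frac{B_n}{B_{n-2}}=(1-2\cos2\varphi)\prod_{r>2}\kappa(\theta_r),
\]
where the smaller characters omit $\theta_1$ and $\theta_2$. For odd $n$, $C_n/C_{n-2}=\prod_{r>2}\kappa(\theta_r)$.
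\end{lem}

\begin{proof}
In the numerator of either Schur function, replace each row $z^l$ with $l\ge3$ by $(z^3-z_1^3)z^{l-3}$. This does not change the determinant, and the new rows vanish at $z_1$ and $z_2$. Since $z^3-z_1^3=(z-z_1)(z-z_2)(z-e^{2\ii\varphi})$, the Schur function is multiplied by $\prod_{r>2}(z_r-e^{2\ii\varphi})$ when we pass from $n-1$ to $n$. For $A'_n$ there is a further factor $z_1+z_2=e^{\ii(\theta_1+\theta_2)}$. Now use $z_r-e^{2\ii\varphi}=\ii e^{\ii(\theta_r+\varphi)}[\theta_r-\varphi]$ and $\theta_1+\theta_2=2\varphi+\pi$. The exponentials and signs cancel against the normalizing factors.

For $B_n$, replace each row $\sin\mu\theta$ with $\mu>6$ by
\[
(2\cos6\theta-2\cos6\varphi)\sin(\mu-6)\theta=\sin\mu\theta-2\cos6\varphi\,\sin(\mu-6)\theta+\sin(\mu-12)\theta.
\]
This change is unitriangular. The new rows vanish at $\theta_1$ and $\theta_2$, and the numbers $\mu-6$ are the frequencies of $B_{n-2}$. We have
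\begin{equation}\label{weyl}
\det(\sin(2a-1)\theta_b)=\prod_b\sin\theta_b\prod_{a<b}(2\cos2\theta_b-2\cos2\theta_a),
\end{equation}
and $2\cos6\theta-2\cos6\varphi=\kappa(\theta)\prod_{i=1}^2(2\cos2\theta-2\cos2\theta_i)$. So $B_n/B_{n-2}$ is $\prod_{r>2}\kappa(\theta_r)$ times the contribution of the two lowest frequencies. For even $n$ these are $1,5$ and contribute $1+2\cos2\theta_1+2\cos2\theta_2$. For odd $n$ they are $2,4$ and contribute $4\cos\theta_1\cos\theta_2$. Both values equal $1-2\cos2\varphi$. The formula for $C_n$ follows.
\end{proof}

The characters are symmetric, and $B_n$ and $C_n$ are even in each variable. Also $A'_n(-\theta)=A'_n(\theta)$, because its partition is self-complementary in the $2n\times n$ rectangle. In each variable, $A_n$, $A'_n$, $B_n$ and $C_n$ are forms of degree $n-1$, $n$, $n$ and $n-1$.

The function $A_{n+1}(x,-x,\xi,0)$ is an even form of degree $2n$ in $x_1$. By Lemma \ref{wheel} it vanishes at $x_1=\pi/3$, since $-\frac\pi3,0,\frac\pi3$ are then among its arguments. So it is divisible by $1+2\cos2x_1$. Thus all five formulas in Theorem \ref{main2} have the required symmetries and degrees.

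The initial values agree. For $n=0$ all five formulas give $1$, and
\begin{gather*}
Z_1^{\TS}=2\cos x_1=B_1,\qquad Z_2^{\TS}=\sqrt3\,(1+2\cos2x_1+2\cos2x_2)=\sqrt3\,B_2,\\
Z_1^{\TSSC}=2\sqrt3\cos\xi,\qquad A_2(x_1,-x_1,\xi,0)=2\cos\xi\,(1+2\cos2x_1).
\end{gather*}

For the recurrences, put $\theta_1=x_1$. Let $\theta_2$ be $-y_1$ in the classes CS and CSTC, $x_2$ in the class CSSC, and $-x_2$ in the classes TS and TSSC. In each case $\theta_2=\theta_1+\frac\pi3$. With $\varphi$ as in Lemma \ref{wheel}, we have $\eta-\theta_1=-\varphi$ and $\eta+\theta_2=\varphi+\pi$. The multipliers in \eqref{r1}--\eqref{r5} become, in order,
\begin{gather*}
\sqrt3\prod_{j>1}[x_j-\varphi][-y_j-\varphi],\qquad \sqrt3\,\kappa(\xi)\prod_{j>1}\kappa(x_j)\kappa(y_j),\qquad 3\prod_{j>2}[x_j-\varphi]^2,\\
\sqrt3\,(1-2\cos2\varphi)\prod_{j>2}\kappa(x_j),\qquad 3(1-2\cos2\varphi)\,\kappa(\xi)\prod_{j>2}\kappa(x_j)^2.
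\end{gather*}
The first four agree with Lemma \ref{wheel} at once.

For the fifth, apply Lemma \ref{wheel} twice to $A_{n+1}(x,-x,\xi,0)$. First remove $\theta_1,\theta_2$. Then remove $-\theta_2,-\theta_1$, for which $-\varphi-\pi$ plays the role of $\varphi$. The number of remaining arguments is even, so the total multiplier is
\[
[2\varphi+\tfrac\pi3][2\varphi+\tfrac{2\pi}3]\,\kappa(0)\,\kappa(\xi)\prod_{j>2}\kappa(x_j)^2=(c^2-1)(2-c)\,\kappa(\xi)\prod_{j>2}\kappa(x_j)^2,
\]
where $c=2\cos2\varphi$. The numbers $2\cos2x_1$ and $2\cos2x_2$ have sum $-c$ and product $c^2-3$. Hence $(1+2\cos2x_1)(1+2\cos2x_2)=(c+1)(c-2)$. Dividing by this leaves $(1-c)\kappa(\xi)\prod_{j>2}\kappa(x_j)^2$, and the prefactor $3^{n/2}$ supplies the factor $3$. This completes the proof of Theorem \ref{main2}.

\section{Concluding remarks}\label{Conclusion}

If $\eta$ is free and all other parameters vanish, Theorem \ref{main1} counts tilings with relative weight $\tau=2\cos\eta$ on one type of lozenge in each sector. For instance,
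\[
Z_2^{\TSSC}=[\eta]^4[\tfrac\eta2]^2(1+3\tau+2\tau^2+\tau^3).
\]
This is the $\tau$-enumeration studied by P. Di Francesco \cite{DF}.

The weights in Corollary \ref{coro1} are local, and positive for small real $\theta$, but they are not powers of $q$. In the classes CS and TS, the corollary is therefore different from the volume and orbit enumerations of \cite{MRR82,KKZ}, and we do not recover those.

Our proof of Corollary \ref{coro2} is not bijective. It would be interesting to derive the first identity from local moves.

We have not removed any triangles from the interior of the sectors. A symmetric array of holes, in the spirit of \cite{Lai}, adds strips that cross the bottom row. The degree in Lemma \ref{deg} then grows, and the recurrences alone no longer determine the generating function. We do not know for which holes Theorem \ref{main1} remains true.

\end{document}
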